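\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\thalf}{\tfrac12}
\newcommand{\sums}{\mathop{{\sum}^{*}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\let\vp=\varphi
\let\ve=\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Central non-vanishing for general moduli]{A short proof of non-vanishing for Dirichlet $L$-functions to general moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Qin and Wu that $L(\frac12,\chi)\neq0$ for at least $\frac7{19}-\ve$ of the primitive characters $\chi$ to any large modulus. The proof yields the larger proportion $\frac5{13}-\ve$.
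\end{abstract}

\maketitle

\section{Introduction}

The central value of a Dirichlet $L$-function is expected never to be zero. Progress towards this conjecture is measured by lower bounds for
\[
\kappa=\frac1{\vp^*(q)}\,\#\{\chi \text{ primitive modulo } q:\ L(\thalf,\chi)\neq0\},
\]
where $\vp^*(q)$ is the number of primitive characters. We assume throughout that $q\not\equiv2\pmod 4$, so that $\vp^*(q)\gg q^{1-\ve}$. Any choice of numbers $M(\chi)$ gives, by the Cauchy--Schwarz inequality,
\[
\kappa\ge\frac1{\vp^*(q)}\,
\frac{\big|\sum_\chi^* L(\frac12,\chi)M(\chi)\big|^2}{\sum_\chi^*|L(\frac12,\chi)M(\chi)|^2},
\]
and a good mollifier $M(\chi)$ is one that imitates $1/L(\frac12,\chi)$.

The first positive proportion is due to Balasubramanian and Murty \cite{BM}. Iwaniec and Sarnak \cite{IS} used, in essence,
\begin{equation}\label{eqIS}
M_\theta(\chi)=\sum_{m\le q^\theta}\frac{y_\theta(m)\chi(m)}{\sqrt m},
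\qquad y_\theta(m)=\mu(m)\Big(1-\frac{\log m}{\theta\log q}\Big),
\end{equation}
with $\theta<\frac12$, and obtained $\kappa\ge\frac13-\ve$. Bui \cite{Bui} raised this to $0.3411$.

\subsection{The two-piece mollifier}
Michel and VanderKam \cite{MV} added to \eqref{eqIS} a dual piece twisted by the root number. Pieces of lengths $q^{\theta_1}$ and $q^{\theta_2}$ lead to the proportion $(\theta_1+\theta_2)/(1+\theta_1+\theta_2)$, provided that their cross term in the second moment can be evaluated. This term involves the Kloosterman sums
\[
S(h,b;q)=\sums_{x\bmod q}e_q(hx+b\bar x).
\]
Weil's bound allows $\theta_1+\theta_2<\frac12$. For prime $q$, Khan and Ngo \cite{KN} went further by means of H\"older's inequality and an estimate of Fouvry, Ganguly, Kowalski and Michel \cite{FGKM} for
\begin{equation}\label{eqquartic}
\sum_{h\bmod q}S(h,b_1;q)S(h,b_2;q)S(h,b_3;q)S(h,b_4;q).
\end{equation}
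They reached $\frac38-\ve$. With unequal lengths, Khan, Mili\'cevi\'c and Ngo \cite{KMN} then reached $\frac5{13}-\ve$.

\subsection{The work of Qin and Wu, and of Durkan and Pearce-Crump}
Repeated prime factors make \eqref{eqquartic} much harder to use. For $q=p^2$, for instance, its size depends on relations $\pm\sqrt{b_1}\pm\cdots\pm\sqrt{b_4}\equiv0$ modulo $p$ and $p^2$, and one has to count how often these hold when the $b_i$ are inverses of small integers. Qin and Wu \cite{QW} bounded \eqref{eqquartic} on average over such $b_i$. They split $q$ into three parts, applied Poisson summation, and estimated several auxiliary exponential sums. With lengths depending on the factorisation of $q$, this gave $\kappa\ge\frac7{19}-\ve$ for all large $q$.

Durkan and Pearce-Crump \cite{DPC} start from the same reduction and prove $\kappa\ge\frac38-\ve$, using three different arguments according to the shape of the powerful part of $q$. They get $\frac5{13}-\ve$ when that part is at most $q^{1/2}$, and $\frac25-\ve$ for certain special moduli.

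\subsection{Main results}
We treat all moduli by one argument, with one choice of lengths.

\begin{theorem}\label{thm1}
Let $\ve>0$. For every sufficiently large $q\not\equiv2\pmod4$, at least $\frac5{13}-\ve$ of the primitive characters $\chi$ modulo $q$ satisfy $L(\frac12,\chi)\neq0$.
\end{theorem}

Since $\frac5{13}>\frac38>\frac7{19}$, this contains the bounds for general moduli in \cite{QW} and \cite{DPC}. It rests on the following mean value estimate.

\begin{theorem}\label{thm2}
Let $A,B,N\ge1$ satisfy $B\le q^{1/4}$, $AB\le N$ and $2AN<q$. For $(t,q)=1$ and complex numbers $\beta_b$, put
\[
F_t(h)=\sums_{b\le B}\beta_b\,S(h,t\bar b;q).
\]
Then
\[
\sums_{a\le A}\ \sum_{n\le N}|F_t(n\bar a)|^2\ll q^{\frac32+\ve}(AN)^{\frac12}\sums_{b\le B}|\beta_b|^2 .
\]
\end{theorem}

The point of the proof is that \eqref{eqquartic} can be avoided. Replacing $n$ by $n+aj$ moves $n\bar a$ to $n\bar a+j$. If we average over $j\le B$ before applying Cauchy--Schwarz, we meet instead the shifted sum
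\begin{equation}\label{eqG}
G_q(\vec b;j)=\sum_{h\bmod q}S(h,b_1;q)S(h,b_2;q)S(h+j,b_3;q)S(h+j,b_4;q).
\end{equation}
The difficult case $j=0$ now has weight $1/B$, and Weil's bound with Parseval's identity disposes of it. For $j\neq0$, the relation between square roots becomes an equation for $h$ rather than a condition on the $b_i$, so each sum can be bounded individually.

The passage from $L$-functions to Kloosterman sums is also shorter than in \cite{MV,KN,QW}. We view the cross term as a moment of $L(\frac12,\chi)^2$ and use an unbalanced approximate functional equation. No Poisson summation or dyadic decomposition is then needed, and the modulus remains $q$ throughout.

Several ingredients are borrowed. The mollifier, with its weights and lengths, is that of \cite{MV,KMN}. The merging of $n$ and $a$ into one variable and the use of four Kloosterman sums come from \cite{KN}. The shift is the classical device of Vinogradov and Burgess, in the form used by Friedlander and Iwaniec \cite{FI}. Lemma \ref{lemphase} is an instance of $p$-adic stationary phase; see \cite{DF} and \cite[\S12.3]{IK}, and see \cite{MRS} for other products of Kloosterman sums to prime power moduli. Beyond textbook facts we quote two results, both of which \cite{QW} and \cite{DPC} also quote: the moments for the one-piece mollifier (Proposition \ref{pro1}) and the estimate of \cite{FGKM} for prime moduli (Lemma \ref{lemprime}).

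\subsection{Notation}
The small positive number $\ve$ need not be the same at each occurrence, and implied constants may depend on it and on the fixed exponents $\theta,\delta$. We write $e_q(x)=e^{2\pi ix/q}$, $\bar x$ for a modular inverse, $d(n)$ for the divisor function and $\vec b=(b_1,b_2,b_3,b_4)$. A star restricts a sum to integers coprime to $q$, or to primitive characters modulo $q$. We shall use Weil's bound \cite[Corollary 11.12]{IK}
\begin{equation}\label{eqWeil}
|S(h,b;q)|\le d(q)q^{\frac12}\qquad\text{for }(b,q)=1,
\end{equation}
and the elementary inequality
\begin{equation}\label{eqgcd}
\sum_{1\le n\le X}(n,q)\le\sum_{r\mid q}r\cdot\frac Xr=X\,d(q).
\end{equation}

\section{The proof of Theorem \ref{thm1}}

Fix a parity $\sigma\in\{0,1\}$, and write
\[
\E\,Z=\frac2{\vp^*(q)}\sums_{\chi(-1)=(-1)^\sigma}Z(\chi),
\qquad Z_\theta(\chi)=L(\thalf,\chi)M_\theta(\chi).
\]

\begin{proposition}[Iwaniec--Sarnak]\label{pro1}
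For fixed $0<\theta<\frac12$, as $q\to\infty$,
\[
\E\,Z_\theta=1+o(1),\qquad \E\,|Z_\theta|^2=1+\frac1\theta+o(1).
\]
\end{proposition}

These are the moments behind the proportion $\frac13$ in \cite{IS}. For the coefficients \eqref{eqIS} they are \cite[(9) and (16)]{MV} with $k=0$ and $P_0(t)=t$. Those papers write out the even case. The odd case differs only in the gamma factor, which does not affect the leading terms, and in the signs of terms that are estimated in absolute value; both cases are recorded in \cite[Section 4]{DPC}.

\begin{proposition}\label{pro2}
Fix $0<\delta<\frac18$, and let $\theta_1=\frac38-\delta$ and $\theta_2=\frac14$. Then
\[
\E\,Z_{\theta_1}Z_{\theta_2}=1+O(q^{-\delta/8+\ve}).
\]
\end{proposition}

We prove Proposition \ref{pro2} in Section \ref{seccross}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $Z=\theta_1Z_{\theta_1}+\theta_2\overline{Z_{\theta_2}}$ and $\vartheta=\theta_1+\theta_2=\frac58-\delta$. The two propositions give $\E\,Z=\vartheta+o(1)$ and
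\[
\E\,|Z|^2=\theta_1^2\,\E\,|Z_{\theta_1}|^2+\theta_2^2\,\E\,|Z_{\theta_2}|^2
+2\theta_1\theta_2\operatorname{Re}\E\,Z_{\theta_1}Z_{\theta_2}
=\vartheta^2+\vartheta+o(1).
\]
Since $Z(\chi)=0$ whenever $L(\frac12,\chi)=0$, the Cauchy--Schwarz inequality yields
\[
\E\,\mathbf 1_{L(\frac12,\chi)\neq0}\ge\frac{|\E\,Z|^2}{\E\,|Z|^2}
=\frac{5-8\delta}{13-8\delta}+o(1).
\]
The mean of the left side over the two parities is $\kappa$, and $\delta$ may be taken arbitrarily small.
\end{proof}

\section{The cross term of the mollified second moment}\label{seccross}

In this section we deduce Proposition \ref{pro2} from Theorem \ref{thm2}. For $(\ell,q)=1$ we have
\[
\sums_{\chi}\chi(\ell)=\sum_{r\mid(\ell-1,q)}\mu(q/r)\vp(r),
\]
which is at most $(\ell-1,q)$ in absolute value. Detecting the parity by $\frac12(1+(-1)^\sigma\chi(-1))$, we obtain
\begin{equation}\label{eqorth}
\E\,1=1+O(q^{-1+\ve}),\qquad
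\E\,\chi(\ell)\ll q^{-1+\ve}\big((\ell-1,q)+(\ell+1,q)\big).
\end{equation}

Let $\tau_\chi$ be the Gauss sum and $\Lambda(s,\chi)=(q/\pi)^{s/2}\Gamma(\frac{s+\sigma}2)L(s,\chi)$. The functional equation gives $\Lambda(s,\chi)^2=(-1)^\sigma q^{-1}\tau_\chi^2\,\Lambda(1-s,\bar\chi)^2$. Moving the integral of $\Lambda(\frac12+s,\chi)^2q^{3s/8}s^{-1}$ from $\operatorname{Re}s=2$ to $\operatorname{Re}s=-2$, as in \cite[Theorem 5.3]{IK}, we get
\begin{equation}\label{eqafe}
L(\thalf,\chi)^2=\sum_{n\ge1}\frac{d(n)\chi(n)}{\sqrt n}V\Big(\frac n{q^{11/8}}\Big)
+(-1)^\sigma\frac{\tau_\chi^2}q\sum_{n\ge1}\frac{d(n)\bar\chi(n)}{\sqrt n}V\Big(\frac n{q^{5/8}}\Big),
\end{equation}
where
\[
V(x)=\frac1{2\pi i}\int_{(2)}\frac{\Gamma(\frac14+\frac{\sigma+s}2)^2}{\Gamma(\frac14+\frac\sigma2)^2}(\pi x)^{-s}\frac{ds}s .
\]
Shifting the contour shows that $V(x)=1+O(x^{1/4})$ and $V(x)\ll_C(1+x)^{-C}$ for every $C>0$.

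\begin{proof}[Proof of Proposition \ref{pro2}]
Put
\[
A=q^{\frac38-\delta},\qquad B=q^{\frac14},\qquad N=q^{\frac58+\frac\delta2}.
\]
For large $q$ these satisfy the hypotheses of Theorem \ref{thm2}, as $AN=q^{1-\delta/2}$. We cut the first sum in \eqref{eqafe} at $n\le q^{11/8+\delta/2}$ and the second at $n\le N$, with error $O(q^{-10})$. We then multiply by
\[
M_{\theta_1}(\chi)M_{\theta_2}(\chi)=\sum_{a\le A}\sum_{b\le B}\frac{y_{\theta_1}(a)y_{\theta_2}(b)}{\sqrt{ab}}\chi(ab)
\]
and average. This gives $\E\,Z_{\theta_1}Z_{\theta_2}=\mathcal C_1+\mathcal C_2+O(q^{-9})$, where $\mathcal C_1$ and $\mathcal C_2$ come from the two sums.

Collecting the terms with $abn=\ell$, we have
\[
\mathcal C_1=\sum_{\ell\le q^{2-\delta/2}}\frac{c_\ell}{\sqrt\ell}\,\E\,\chi(\ell),
\qquad c_1=V(q^{-11/8}),\quad c_\ell\ll q^\ve.
\]
The term $\ell=1$ is $1+O(q^{-1/3})$. By \eqref{eqorth}, \eqref{eqgcd} and partial summation, the other terms contribute $\ll q^{-1+\ve}(q^{2-\delta/2})^{1/2}=q^{-\delta/4+\ve}$.

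In $\mathcal C_2$ only terms with $(abn,q)=1$ occur. For these, the substitution $u=n\bar ax$, $v=t\bar b\bar x$ gives
\[
\tau_\chi^2\,\chi(ab)\bar\chi(n)=\sums_{u,v\bmod q}\chi(uvab\bar n)e_q(u+v)
=\sums_{t\bmod q}\chi(t)S(n\bar a,t\bar b;q).
\]
Hence, taking $\beta_b=y_{\theta_2}(b)/\sqrt b$ in the definition of $F_t$,
\[
\mathcal C_2=\frac{(-1)^\sigma}q\sums_{t\bmod q}\big(\E\,\chi(t)\big)
\sums_{a\le A}\ \sums_{n\le N}\frac{y_{\theta_1}(a)d(n)V(nq^{-5/8})}{\sqrt{an}}\,F_t(n\bar a).
\]
By \eqref{eqorth} and \eqref{eqgcd} we have $\sum_t|\E\,\chi(t)|\ll q^\ve$. Also $\sum_{a,n}d(n)^2/(an)$ and $\sum_b|\beta_b|^2$ are $O(q^\ve)$. The Cauchy--Schwarz inequality in $(a,n)$ and Theorem \ref{thm2} therefore give
\[
\mathcal C_2\ll q^{-1+\ve}\big(q^{\frac32}(AN)^{\frac12}\big)^{\frac12}=q^{-\delta/8+\ve}.\qedhere
\]
\end{proof}

\section{Treatment of the shifted sum $G_q$}

The aim of this section is the following bound for \eqref{eqG}.

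\begin{proposition}\label{proG}
For all $q\ge1$, all $j$, and all $b_1,\dots,b_4$ coprime to $q$,
\[
G_q(\vec b;j)\ll q^{\frac52+\ve}\,(j,q)\,(b_1-b_2,\,b_3-b_4,\,q).
\]
\end{proposition}

For prime moduli we use the following case of \cite[Proposition 3.2]{FGKM}; see also \cite[\S3.2]{FKM}.

\begin{lemma}[Fouvry--Ganguly--Kowalski--Michel]\label{lemprime}
Let $p$ be prime, and suppose that one of $\gamma_1,\dots,\gamma_4\in\mathrm{PGL}_2(\mathbb F_p)$ differs from each of the other three. Then
\[
\sum_h\ \prod_{i=1}^4S(\gamma_ih,1;p)\ll p^{\frac52}
\]
with an absolute constant, the sum being over the $h\in\mathbb F_p$ with $\gamma_ih\ne0,\infty$ for all $i$.
\end{lemma}

Higher prime powers are elementary. Opening the Kloosterman sums gives
\begin{equation}\label{eqf}
G_q(\vec b;j)=\sum_{\bx\bmod q}e_q(f(\bx)),\qquad
f(\bx)=h(x_1+x_2)+(h+j)(x_3+x_4)+\sum_{i=1}^4b_ix_i^{-1},
\end{equation}
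where $\bx=(h,x_1,x_2,x_3,x_4)$ and the $x_i$ are always units. For a prime power $\rho\mid q$, let $\mathcal N(\rho)$ be the number of $\bx$ modulo $\rho$ with $\nabla f(\bx)\equiv0\pmod\rho$.

\begin{lemma}\label{lemcount}
We have $\mathcal N(\rho)\le64\,(j,\rho)\,(b_1-b_2,\,b_3-b_4,\,\rho)$.
\end{lemma}

\begin{proof}
The congruence $\nabla f\equiv0$ says that
\[
x_1+x_2+x_3+x_4\equiv0,\qquad h\equiv b_1\bar x_1^2\equiv b_2\bar x_2^2,\qquad h+j\equiv b_3\bar x_3^2\equiv b_4\bar x_4^2 .
\]
A solution is determined by $r=x_2\bar x_1$, $s=x_4\bar x_3$, $u=x_1\bar x_3$ and $x_1$, and these satisfy
\[
b_1r^2\equiv b_2,\qquad b_3s^2\equiv b_4,\qquad (1+r)u\equiv-(1+s),\qquad jx_1^2\equiv b_3u^2-b_1 .
\]
A unit has at most four square roots modulo a prime power, so there are at most $16$ pairs $r,s$. Fix one and put $g=(1+r,\rho)$. The third congruence has at most $g$ solutions $u$, and none unless $g\mid1+s$. If $g\mid 1+s$, then $r\equiv s\equiv-1\pmod g$, so $g$ divides $b_1-b_2$ and $b_3-b_4$. Given $u$, the last congruence leaves at most $(j,\rho)$ values of $x_1^2$, and hence at most $4(j,\rho)$ values of $x_1$.
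\end{proof}

\begin{lemma}\label{lemphase}
Let $q=p^k$ with $k\ge2$. Then $|G_q(\vec b;j)|\le6\,q^{\frac52}\mathcal N(\rho)$ for some prime power $\rho\mid q$.
\end{lemma}

\begin{proof}
Let $l=\lfloor k/2\rfloor\ge1$. All Taylor coefficients of $f$ at $\bx$ are $p$-adic integers, so
\[
f(\bx+p^{k-l}\by)\equiv f(\bx)+p^{k-l}\,\nabla f(\bx)\cdot\by\pmod q.
\]
Averaging over $\by$ modulo $p^l$ shows that the sum in \eqref{eqf} may be restricted to the $\mathcal N(p^l)$ classes modulo $p^l$ on which $\nabla f\equiv0\pmod{p^l}$. Each class has $p^{5(k-l)}$ elements. If $k$ is even or $p=2$, this is at most $6q^{5/2}$, and we take $\rho=p^l$.

Now let $p$ be odd and $k=2l+1$. Fix a representative $\bx$ of one such class, write $\nabla f(\bx)=p^l\bv$, and let $H$ be the Hessian of $f$ at $\bx$. With $Q(\bz)=\bv\cdot\bz+\frac12\bz\cdot H\bz$, we have
\begin{align*}
f(\bx+p^l\bz)&\equiv f(\bx)+p^{2l}Q(\bz)\pmod q,\\
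\nabla f(\bx+p^l\bz)&\equiv p^l(\bv+H\bz)\pmod{p^{l+1}}.
\end{align*}
So the class contributes $p^{5l}e_q(f(\bx))W$, where $W=\sum_{\bz\bmod p}e_p(Q(\bz))$. Moreover
\[
|W|^2=\sum_{\bz,\bw\bmod p}e_p\big(Q(\bz+\bw)-Q(\bz-\bw)\big)
=\sum_{\bz,\bw\bmod p}e_p\big(2\bw\cdot(\bv+H\bz)\big)=p^5m,
\]
where $m$ is the number of solutions of $\nabla f\equiv0$ modulo $p^{l+1}$ that lie in the class. As $m$ is a non-negative integer, $p^{5l}|W|=q^{5/2}\sqrt m\le q^{5/2}m$. Summing over the classes proves the lemma with $\rho=p^{l+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proG}]
For $q=q_1q_2$ with $(q_1,q_2)=1$, the Chinese Remainder Theorem in \eqref{eqf}, followed by a rescaling of $h$, gives
\[
G_q(\vec b;j)=G_{q_1}(\bar q_2\vec b;\bar q_2j)\,G_{q_2}(\bar q_1\vec b;\bar q_1j).
\]
Multiplication by units does not change the two greatest common divisors, and a bounded factor for each prime dividing $q$ costs $O(q^\ve)$ in total. It is thus enough to prove the bound for $q=p^k$, with $\ve=0$ and an absolute constant. For $k\ge2$ this follows from Lemmas \ref{lemcount} and \ref{lemphase}.

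Let $q=p$. If either greatest common divisor is $p$, the bound $16p^3$ from \eqref{eqWeil} suffices. Otherwise we use $S(h,b;p)=S(bh,1;p)$ and consider the four maps sending $h$ to
\[
b_1h,\qquad b_2h,\qquad b_3(h+j),\qquad b_4(h+j).
\]
The first two differ from the last two because $p\nmid j$. Since also $b_1\not\equiv b_2$ or $b_3\not\equiv b_4$, one map differs from all the others, and Lemma \ref{lemprime} applies. The omitted terms $h=0,-j$ are $O(p^2)$ by \eqref{eqWeil}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We write $F=F_t$ and may assume that $\sum_b^*|\beta_b|^2=1$.

\subsection{Correlations of $|F|^2$}
Let
\[
R(j)=\sum_{h\bmod q}|F(h)|^2|F(h+j)|^2 .
\]
By \eqref{eqWeil} and Cauchy--Schwarz, $|F(h)|^2\ll Bq^{1+\ve}$. The residues $t\bar b$ are distinct, so two applications of Parseval's identity give
\[
\sum_{h\bmod q}|F(h)|^2=q\sums_{x\bmod q}\Big|\sums_{b\le B}\beta_be_q(t\bar b\bar x)\Big|^2\le q^2 .
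\]
Therefore
\begin{equation}\label{eqR0}
R(0)\ll Bq^{3+\ve}.
\end{equation}

Now let $j\ne0$. Since Kloosterman sums are real,
\[
R(j)=\sums_{b_1,\dots,b_4\le B}\beta_{b_1}\overline{\beta_{b_2}}\beta_{b_3}\overline{\beta_{b_4}}\,
G_q(t\bar b_1,\dots,t\bar b_4;j).
\]
Group the terms according to $u=b_1-b_2$ and $v=b_3-b_4$. Within each group, $\sum|\beta_{b_1}\beta_{b_2}\beta_{b_3}\beta_{b_4}|\le1$ by Cauchy--Schwarz, and $(t\bar b_1-t\bar b_2,\,t\bar b_3-t\bar b_4,\,q)=(u,v,q)$. We use \eqref{eqWeil} when $u=v=0$ and Proposition \ref{proG} otherwise. By the symmetry between $u$ and $v$,
\begin{equation}\label{eqRj}
R(j)\ll q^{3+\ve}+q^{\frac52+\ve}(j,q)\sum_{1\le u\le B}\ \sum_{|v|\le B}(u,q)\ll(j,q)\,q^{3+\ve},
\end{equation}
where the last step uses \eqref{eqgcd} and $B^2\le q^{1/2}$.

Put $J=\lfloor B\rfloor$ and $\Phi(h)=J^{-1}\sum_{j=1}^J|F(h+j)|^2$. From \eqref{eqR0}, \eqref{eqRj} and \eqref{eqgcd},
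\begin{equation}\label{eqPhi}
\sum_{h\bmod q}\Phi(h)^2\le\frac1J\sum_{|j|<J}R(j)\ll q^{3+\ve}.
\end{equation}

\subsection{The shift}
For $a\le A$ coprime to $q$ and $1\le j\le J$ we have $aj\le N$. Replacing $n$ by $n+aj$ thus gives
\[
\sum_{1\le n\le N}|F(n\bar a)|^2\le\sum_{|n|\le N}|F(n\bar a+j)|^2 .
\]
We average over $j$ and sum over $a$ to obtain
\begin{equation}\label{eqshift}
\sums_{a\le A}\ \sum_{1\le n\le N}|F(n\bar a)|^2\le\sum_{h\bmod q}\nu(h)\Phi(h),
\end{equation}
where $\nu(h)$ counts the pairs $a\le A$, $|n|\le N$ with $(a,q)=1$ and $n\bar a\equiv h\pmod q$.

The sum $\sum_h\nu(h)^2$ counts solutions of $an'\equiv a'n\pmod q$ in these ranges, and $2AN<q$ forces $an'=a'n$. At most $A^2\le AN$ solutions have $n=n'=0$. In the others, $a$ and $n'$ leave $O(q^\ve)$ choices for $a'$ and $n$, by the divisor bound. Hence $\sum_h\nu(h)^2\ll ANq^\ve$. By Cauchy--Schwarz and \eqref{eqPhi}, the right side of \eqref{eqshift} is $\ll q^{3/2+\ve}(AN)^{1/2}$. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}. \qed

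\end{document}
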